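\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Parreg}{\mathcal{P}_{\mathrm{2reg}}}
\newcommand{\Fin}{\mathcal{F}}
\newcommand{\MV}{\mathcal{MV}}
\newcommand{\UL}{\mathcal{UL}}
\newcommand{\MPK}{\mathcal{MP}_{\mathrm{K}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
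\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\bkap}{\boldsymbol{\kappa}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\calc}{calc}
\DeclareMathOperator{\exit}{exit}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Bot}{Bot}
\DeclareMathOperator{\flt}{float}
\DeclareMathOperator{\spl}{split}
\DeclareMathOperator{\glue}{glue}
\DeclareMathOperator{\wt}{wt}

\title[Crystals and the box-ball system in type ${\tt A}_1^{(1)}$]
{Kleshchev multipartitions, affine Mirkovi\'c--Vilonen polytopes,
and the box-ball system in type ${\tt A}_1^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, Isaac, Moscariello, Muth, Uwase and Walton recently found explicit
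isomorphisms among three realizations of the crystal $\mathcal B(\infty)$ of type
${\tt A}_1^{(1)}$, given by affine Mirkovi\'c--Vilonen polytopes, upper ledge
diagrams and Kleshchev multipartitions. We give a short proof of their theorem,
for the same maps and for every multicharge. On the polytope side the maps are
computed by the box-ball system on a half-line, and the Mirkovi\'c--Vilonen
relations follow by induction from its local rule. On the multipartition side the
theorem comes down to cancelling adjacent pairs in a signature.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The crystal $\mathcal B(\infty)$ indexes the canonical basis of the negative half
of a quantum group, and also the simple modules of the corresponding
Khovanov--Lauda--Rouquier (KLR) algebras. Different constructions of these modules
lead to different models of the crystal. In type ${\tt A}_1^{(1)}$ two models are
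especially important:
\begin{itemize}
\item \emph{Affine Mirkovi\'c--Vilonen (MV) polytopes} (\S\ref{mvsec}), introduced
by Baumann--Dunlap--Kamnitzer--Tingley \cite{BDKT}, label the simple modules built
from cuspidal systems \cite{TW}.
\item \emph{Kleshchev multipartitions} (\S\ref{kleshsec}), which go back to
\cite{MM,AM}, label the simple modules built from Specht modules \cite{HM}.
\end{itemize}
Allen, Isaac, Moscariello, Muth, Uwase and Walton \cite{AIM} gave an explicit
dictionary between the two, passing through a third model, the \emph{upper ledge
diagrams} (\S\ref{ulsec}). Their main result consists of
\cite[Theorems E and G, Corollary I]{AIM}. We reprove all of it here, as
Theorems~\ref{thmB} and~\ref{thmC} and Corollary~\ref{corD}. The argument rests on
three observations.
\begin{itemize}
\item The tableaux used in \cite{AIM} are space-time diagrams of a box-ball system
whose balls run off the end of a half-line. The partitions on the boundary of a
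polytope list the times at which the balls leave. Bijectivity, weights and crystal
operators can all be read from this picture (\S\S\ref{carriersec}--\ref{opsec}).
\item The MV relations compare a configuration of balls with its complement. They
follow from the local rule of the system by an induction with two cases
(Proposition~\ref{balanced}). This replaces the upward and downward
diagonalizations of \cite[\S8]{AIM}, each of which involves five types of segment
and thirteen types of adjacent pair.
\item Splitting one partition off a ledge diagram alters its signature only by
inserting adjacent pairs $+-$ and possibly a final $+$ (Lemma~\ref{splitlem}).
This replaces the frozen and thawed arc diagrams of \cite[\S9.3]{AIM}.
\end{itemize}
No result of \cite{AIM} is assumed. Apart from elementary facts about the signature
rule, we import only \cite[Theorem 3.11]{BDKT}, which says that either side of an
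MV polytope determines the other. That theorem is already needed to define the
crystal operators on polytopes.

\subsection{Earlier work}
The maps and the lettered statements below are due to \cite{AIM}, and some steps of
our proof have counterparts there. Our sweep $T$ is essentially their operator
$\mathcal T_i$ on binary words. They also approach the MV relations one letter at a
time, following the diagonals of \cite{BDKT}, and they also use the boxes along the
rim of a diagram to analyze splitting. Our contribution is the formulation by a
reversible local rule, together with the arguments of Proposition~\ref{balanced}
and Lemma~\ref{splitlem}.

The box-ball system is due to Takahashi--Satsuma \cite{TS}, and its carrier to
Takahashi--Matsukidaira \cite{TM}. See \cite{IKT} for a survey, and \cite{CKST} for
a study of the loads passing a fixed cell. Deleting all adjacent pairs $+-$ at once
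is known in that subject as $10$-elimination; see \cite{KNTW}. The bijection
$\exit$ of \S\ref{carriersec} turns out to be Burge's correspondence between binary
words and partitions \cite{Bu}. Indeed, the recursion \eqref{cellone} below
describes Burge's operators as presented in \cite[\S2]{IKM}, and
Lemma~\ref{weightlem} is the major index formula found there.

Finally, the columns of an upper ledge diagram form an aperiodic multisegment over
$\Z_2$, and the operators $f_i$ are then those of Leclerc--Thibon--Vasserot
\cite{LTV}. Multisegments and multipartitions are compared in \cite{Va,JL,AJL}. We
do not use these results.

\subsection{On the structure of the paper}
In \S\S\ref{partsec}--\ref{isosec} we recall the objects and maps of \cite{AIM} and
state the lettered theorems. The box-ball system is treated in \S\ref{bbssec}, and
the main theorems are proved in \S\ref{proofsec}.

\section{Partition combinatorics}\label{partsec}

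Let $\Par$ be the set of partitions, drawn in the English convention, and let
$\Parreg$ be the subset of those with distinct parts. For $\lambda\in\Par$ we write
$|\lambda|$ for its size, $p(\lambda)$ for its number of parts, $n_k(\lambda)$ for
its number of parts equal to $k$, and $\lambda'_c$ for the length of its $c$th
column. The partition $\lambda\cup\mu$ has the parts of $\lambda$ and of $\mu$
together, so $(\lambda\cup\mu)'_c=\lambda'_c+\mu'_c$. For $i\in\Z_2$ put
$\hat i=i+1$.

\subsection{Spar tableaux}
The \emph{spar tableau} of $\lambda\in\Par$ is filled column by column from right
to left, each column from the bottom up. A box receives the least positive integer
that exceeds the labels of its neighbors below and to the right and does not occur
in the next column to the right. Let $\ord(\lambda)$ be the partition
$\mu\in\Parreg$ such that $\mu'_c$ is odd exactly when $c$ occurs in the first
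column of this tableau.

\subsection{The calc function}
Given $\mu\in\Parreg$, start a tableau with the column
$\{c\mid \mu'_c\text{ is odd}\}$, in decreasing order. Build further columns from
left to right, each from the top down. A new box must have a neighbor to its left.
It receives the greatest positive integer that is smaller than the labels of its
neighbors above and to the left and does not occur in the previous column. A column
ends as soon as no such box can be added. The shape of the finished tableau is
$\calc(\mu)$.

\begin{alphatheorem}[{\cite[Theorem A]{AIM}}]\label{thmA}
The maps $\ord\colon\Par\to\Parreg$ and $\calc\colon\Parreg\to\Par$ are inverse to
each other, and the tableau built from $\mu$ is the spar tableau of $\calc(\mu)$.
\end{alphatheorem}

\section{The three crystals}\label{cryssec}

Let $\alpha_0,\alpha_1$ be the simple roots of type ${\tt A}_1^{(1)}$, let
$\delta=\alpha_0+\alpha_1$, and let $\alpha_{i:k}=k\alpha_i+(k-1)\alpha_{\hat i}$.
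Each object below has a \emph{content}
$\theta\in\Z_{\ge0}\alpha_0+\Z_{\ge0}\alpha_1$. For a diagram, this is obtained by
counting $\alpha_i$ for each box of color or residue $i$. In every case
$\wt=-\theta$ and $\varphi_i=\eps_i+\langle\wt,\alpha_i^\vee\rangle$. So a crystal
isomorphism is a bijection that preserves content and $\eps_i$ and commutes with
$e_i,f_i$. A bicrystal isomorphism must do the same for $\eps_i^*,e_i^*,f_i^*$.

\subsection{Signatures}
A \emph{signature} is a word in $+$ and $-$, possibly infinite to the right, with
finitely many letters $-$. Join a $+$ to a later $-$ by an \emph{arc} whenever no
unarced letter lies between them, and repeat as long as possible. The unarced
letters then read $-\cdots-+\cdots+$. Two facts are immediate.
\begin{enumerate}
\item[(S1)] Deleting an adjacent pair $+-$, or a final $+$, does not change the set
of unarced letters $-$.
\item[(S2)] If a finite word $v$ has $b$ unarced letters $+$, then the unarced
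letters $-$ of $vw$ are those of $v$, together with all but the first $b$ of those
of $w$.
\end{enumerate}

\subsection{Affine Mirkovi\'c--Vilonen polytopes}\label{mvsec}
A \emph{root partition} is a triple $\pi=(\pi^1,\pi^\delta,\pi^0)$ of partitions.
Its content is $|\pi^\delta|\delta+\sum_{i,k}n_k(\pi^i)\alpha_{i:k}$. Write $\Pi$
for the set of root partitions and $\Pi(\theta)$ for those of content $\theta$. For
$\lambda,\mu\in\Par$ set
\[
P_m(\lambda,\mu)=\sum_{k=1}^m k\bigl(n_k(\lambda)-n_{k+1}(\mu)\bigr).
\]
Call $(\lambda,\mu)$ \emph{balanced} if
$\min\{P_m(\lambda,\mu),P_m(\mu,\lambda)\}=0$ for all $m\ge1$.

\begin{definition}[\cite{BDKT}, in the notation of \cite{AIM}]\label{mvdef}
A pair $(\pi|\phi)$ with $\pi,\phi\in\Pi(\theta)$ is an \emph{affine MV polytope}
of content $\theta$ if:
\begin{enumerate}
\item the pairs $(\pi^1,\phi^0)$ and $(\pi^0,\phi^1)$ are balanced;
\item the numbers $p(\pi^1)+p(\phi^0)$ and $p(\pi^0)+p(\phi^1)$ have a common value
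$W\ge\pi^\delta_1$, and $\phi^\delta$ is either $\pi^\delta$, or $\pi^\delta$ with
its largest part removed, or $\pi^\delta\cup(W)$.
\end{enumerate}
The set of affine MV polytopes is denoted $\MV$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.11]{BDKT}}]\label{unique}
For every $\pi\in\Pi$ there is exactly one $\phi\in\Pi$ with $(\pi|\phi)\in\MV$.
The same holds with the two sides exchanged.
\end{theorem}

The operators $f_0,f_1,f_0^*,f_1^*$ adjoin a part $1$ to
$\pi^0,\phi^1,\phi^0,\pi^1$ respectively. The other two partitions on that side are
kept, and the opposite side is supplied by Theorem~\ref{unique}. The operators
$e_0,e_1,e_0^*,e_1^*$ remove a part $1$ in the same way, giving $0$ if there is
none. The statistics $\eps_0,\eps_1,\eps_0^*,\eps_1^*$ count these parts. The
resulting crystal is $\mathcal B(\infty)$ \cite[Theorem 4.5]{BDKT}.

\subsection{Kleshchev multipartitions}\label{kleshsec}
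A \emph{multicharge} is a sequence $\bkap=(\kappa_1,\kappa_2,\dots)$ in $\Z_2$ that
takes each value infinitely often. A \emph{multipartition} is a sequence
$\blam=(\lambda^{(1)},\lambda^{(2)},\dots)$ of partitions, almost all empty. The
box in row $r$ and column $c$ of $\lambda^{(t)}$ has \emph{residue} $\kappa_t+c-r$.

To form the \emph{$i$-signature} of $\blam$, read
$\lambda^{(1)},\lambda^{(2)},\dots$ in turn, each from southwest to northeast.
Record $-$ for each removable box of residue $i$, and $+$ for each addable box of
residue $i$. Then $\eps_i(\blam)$ is the number of unarced letters $-$. The
operator $e_i$ removes the box of the last unarced $-$ (giving $0$ if there is
none), and $f_i$ adds the box of the first unarced $+$. As usual,
$e_i\blam=\boldsymbol{\mu}$ if and only if $f_i\boldsymbol{\mu}=\blam$. The crystal
$\MPK^{\bkap}$ of \emph{Kleshchev multipartitions} consists of all
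$f_{i_n}\cdots f_{i_1}\varnothing$.

\subsection{Upper ledge diagrams}\label{ulsec}
An \emph{upper ledge diagram} is a left-justified array of boxes, possibly empty,
whose row lengths from the top down first increase strictly and then decrease
weakly. Its rows are colored alternately by the two elements of $\Z_2$. We call the
uppermost longest row the \emph{peak}, and its length the \emph{width}. Write $\UL$
for the set of these diagrams and $\UL(\theta)$ for those of content $\theta$. A
\emph{lower ledge diagram} is an upper one turned upside down.

The shape condition says that, from one column to the next, the top moves down by
$0$ or $1$ rows and the bottom does not move down. The colors decide between $0$
and $1$. Hence an upper ledge diagram is determined by its list of colored columns.
The lists that occur are those in which the lengths weakly decrease and columns of
equal length are identical. By symmetry the same lists describe lower ledge
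diagrams. So for each lower ledge diagram $\sfU$ there is a unique
$\flt(\sfU)\in\UL$ with the same list of columns.

The \emph{bottom $i$-signature} of $\sfD\in\UL$ has one letter for each column,
from left to right. The letter is $-$ if the bottom box has color $i$, and $+$
otherwise. Then $\eps_i(\sfD)$ is the number of unarced letters $-$, and $e_i$
deletes the box of the last one (giving $0$ if there is none). The operator $f_i$
adds a box of color $i$ beneath the box of the first unarced $+$. If there is no
unarced $+$, it lengthens the uppermost of the longest rows of color $i$; for
$\sfD=\varnothing$ it creates a single box. Using the \emph{top $i$-signature}, and
adding boxes above instead of beneath, defines $\eps_i^*,e_i^*,f_i^*$. That these
rules make $\UL$ a bicrystal is part of what we prove.

\section{Crystal isomorphisms}\label{isosec}

\subsection{Polytopes and upper ledge diagrams}
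Let $i\in\Z_2$ and $\pi\in\Pi$. Number rows downward by the integers, and give row
$r$ the color $i+r$. The diagram $\cX_i(\pi)$ is stacked from three pieces:
\begin{itemize}
\item the parts of $\ord(\pi^i)$ are placed in rows $0,-1,\dots$, largest first;
\item the parts of $\pi^\delta\cup\pi^\delta$ are placed in rows $1,2,\dots$;
\item each column of $\ord(\pi^{\hat i})$ is attached beneath the corresponding
column of $\pi^\delta\cup\pi^\delta$, starting in row $1$ if the latter column is
empty.
\end{itemize}

In the other direction, cut $\sfD\in\UL$ into three pieces. The upper piece
consists of the boxes weakly northwest of the rightmost top box of color $i$. For
the lower piece, take the rightmost bottom box of color $\hat i$. Then move left,
taking the same number of boxes from the bottom of each column, except that the
number goes up by one at each change of bottom color. Either piece is empty if the
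box in question does not exist. The middle piece is what remains. Now
$\cY_i(\sfD)=\pi$, where $\pi^i$ is $\calc$ of the upper piece turned upside down,
$\pi^{\hat i}$ is $\calc$ of the lower piece with its columns top-aligned, and
$\pi^\delta$ is the middle piece with its columns halved.

\begin{alphatheorem}[{\cite[Theorem E]{AIM}}]\label{thmB}
For all $i$ and $\theta$, the maps $\cX_i$ and $\cY_i$ are inverse bijections
between $\Pi(\theta)$ and $\UL(\theta)$. If $(\pi|\phi)\in\MV$ then
$\cX_1(\pi)=\cX_0(\phi)$, and
\[
\cX\colon(\pi|\phi)\mapsto\cX_1(\pi),\qquad
\cY\colon\sfD\mapsto(\cY_1(\sfD)\,|\,\cY_0(\sfD))
\]
are inverse bicrystal isomorphisms between $\MV$ and $\UL$.
\end{alphatheorem}

\begin{example}
Let $\sfD$ have rows $1,3,6,6,4,2$, the top one of color $0$. Then
\[
\cY_1(\sfD)=\bigl((2,1),\,(6),\,(2,2)\bigr),\qquad
\cY_0(\sfD)=\bigl((3,3,1,1),\,\varnothing,\,(3,2,1,1)\bigr).
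\]
All three objects have content $11\delta$.
\end{example}

\subsection{Upper ledge diagrams and Kleshchev multipartitions}\label{splitsec}
Let $\kappa\in\Z_2$ and $\sfD\in\UL$. Number the rows so that the top row is row
$1$ if it has color $\kappa$, and row $0$ otherwise. Thus row $r$ has color
$\kappa+r-1$. Let $\sfL$ consist of the boxes $(r,c)$ with $r\ge c$.
Left-justifying the other boxes gives a lower ledge diagram $\sfU$. Put
\[
\spl^\kappa(\sfD)=(\sfL,\sfE),\qquad\text{where }\sfE=\flt(\sfU).
\]

For a multicharge $\bkap$ let $\bkap'=(\kappa_2,\kappa_3,\dots)$. Define
$\cW^{\bkap}(\varnothing)=\varnothing$ and
\[
\cW^{\bkap}(\sfD)=\bigl(\lambda,\cW^{\bkap'}(\sfE)\bigr),
\]
where $(\sfL,\sfE)=\spl^{\kappa_1}(\sfD)$ and the partition $\lambda$ is obtained
by top-aligning the columns of $\sfL$. If $\sfD\ne\varnothing$, then $\sfL$ is
empty only when $\sfD$ is a single row of color $\hat\kappa_1$, and then
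$\sfE=\sfD$. Since $\bkap$ takes both values infinitely often, the recursion stops.

The diagram $\glue(\sfL,\sfE)$ is formed as follows. Place the top row of $\sfE$
level with that of $\sfL$ if their colors agree, and one row higher otherwise.
Start at the first column of $\sfE$ whose bottom is above the peak of $\sfL$, and
work to the right. Lower each column by as large an even number of rows as possible,
keeping its bottom weakly above both the peak of $\sfL$ and the bottom of the
previous column. Then merge the rows of the two diagrams and left-justify. If one
of $\sfL,\sfE$ is empty, the result is the other. Define
$\cZ^{\bkap}(\varnothing)=\varnothing$ and
\[
\cZ^{\bkap}(\blam)=
\glue\bigl(\sfL,\cZ^{\bkap'}(\lambda^{(2)},\lambda^{(3)},\dots)\bigr),
\]
where $\sfL$ is obtained from $\lambda^{(1)}$ by lowering its $c$th column by $c-1$
rows for all $c$, left-justifying, and reading residues as colors.

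\begin{alphatheorem}[{\cite[Theorem G]{AIM}}]\label{thmC}
For every multicharge $\bkap$, the image of $\cW^{\bkap}$ is $\MPK^{\bkap}$, and
$\cW^{\bkap}$ and $\cZ^{\bkap}$ are inverse crystal isomorphisms between $\UL$ and
$\MPK^{\bkap}$.
\end{alphatheorem}

Composing the two theorems gives the dictionary.

\begin{alphacorollary}[{\cite[Corollary I]{AIM}}]\label{corD}
The maps $\cW^{\bkap}\circ\cX$ and $\cY\circ\cZ^{\bkap}$ are inverse crystal
isomorphisms between $\MV$ and $\MPK^{\bkap}$.
\end{alphacorollary}

\section{The box-ball system on a half-line}\label{bbssec}

\subsection{The carrier}\label{carriersec}
Let $\Fin$ be the set of finite subsets of $\Z_{>0}$. We view $S\in\Fin$ as a row
of cells $1,2,\dots$, with a ball in each cell of $S$. A \emph{carrier} visiting a
cell picks up the ball if there is one. Otherwise it puts a ball down, provided it
holds any. If the cell contains $g\in\{0,1\}$ balls and the carrier holds $a$, the
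effect is
\begin{equation}\label{local}
(g,a)\longmapsto(g',\,a+g-g'),\qquad g'=\min\{a,1-g\}.
\end{equation}
This exchanges $(1,a)$ with $(0,a+1)$ and fixes $(0,0)$, so it is an involution.

In a \emph{sweep}, the carrier starts empty to the right of all the balls and
visits the cells from right to left, ending with cell $1$. Let $TS$ be the
resulting configuration and $\eps(S)$ the number of balls carried off the end.
Since \eqref{local} is an involution,
\[
\Fin\to\Fin\times\Z_{\ge0},\qquad S\mapsto(TS,\eps(S))
\]
is a bijection. Its inverse sends the carrier from left to right with the given
initial load. Every ball moves left, so $T^kS=\varnothing$ for large $k$. We
therefore obtain a bijection
\[
\exit\colon\Fin\to\Par,\qquad n_k(\exit(S))=\eps(T^{k-1}S).
\]
The $k$th column of $\exit(S)$ has length $|T^{k-1}S|$. In particular
$p(\exit(S))=|S|$.

Let $\partial S\in\Parreg$ have as its parts those $c\ge1$ for which exactly one of
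$c,c+1$ lies in $S$. Then $(\partial S)'_c$ is odd if and only if $c\in S$, and
$\partial\colon\Fin\to\Parreg$ is a bijection.

\begin{example}
Successive sweeps give
$\{2,5,6,7\}\to\{1,3,4\}\to\{2\}\to\{1\}\to\varnothing$, carrying off $1,2,0,1$
balls. So for $S=\{2,5,6,7\}$ we have $\exit(S)=(4,2,2,1)$ and
$\partial S=(7,4,2,1)$.
\end{example}

It does not matter which of its balls the carrier puts down. Choosing the oldest
will give the tableaux of \S\ref{partsec}, and choosing the newest will give the
arcs of \S\ref{cryssec}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Fill the columns of $\exit(S)$ with the sets $S,TS,T^2S,\dots$, each in decreasing
order. Let the carrier always put down the ball it has held longest. In a sweep,
each ball then lands in the greatest initially empty cell that is smaller than both
its own cell and the landing cell of the previous ball. If there is no such cell,
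it and all later balls are carried off. This is the rule that builds the tableau
for $\calc(\partial S)$.

The inverse sweep rebuilds column $k$ from column $k+1$. It starts with one ball
for each box of column $k$ that has no right neighbor. Each ball lands in the least
initially empty cell that exceeds both the landing cell of the previous ball and
the cell, if any, from which it came. This is the rule for the spar tableau. Hence
the two tableaux agree, and
\begin{equation}\label{ordcalc}
\calc(\partial S)=\exit(S),\qquad \ord(\exit(S))=\partial S.
\end{equation}
As $\exit$ and $\partial$ are bijections, the theorem follows.
\end{proof}

\subsection{Weights and operators}\label{opsec}

\begin{lemma}\label{weightlem}
For $\lambda\in\Par$, the odd-numbered parts of $\ord(\lambda)$ sum to $|\lambda|$,
and the even-numbered parts sum to $|\lambda|-p(\lambda)$.
\end{lemma}

\begin{proof}
Write $\lambda=\exit(S)$. The odd-numbered parts of $\partial S$ are the right ends
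of the maximal intervals of $S$; call their sum $\maj(S)$. The even-numbered parts
are the cells just to the left of these intervals, and they sum to $\maj(S)-|S|$.
These are exactly the cells where the carrier begins a run of deposits, that is,
the right ends of the maximal intervals of $TS$. So $\maj(S)=|S|+\maj(TS)$.
Iterating gives $\maj(S)=|S|+|TS|+\cdots=|\lambda|$.
\end{proof}

The \emph{signature} of $S\in\Fin$ is the infinite word with $-$ in the positions
of $S$ and $+$ elsewhere.

\begin{lemma}\label{oplem}
The signature of $S$ has $n_1(\exit(S))$ unarced letters $-$. Let $c$ be the
position of its first unarced $+$, and let $\tilde S=S\cup\{c\}$. Then:
\begin{enumerate}
\item $c$ is the position of the last unarced $-$ of $\tilde S$;
\item $\exit(\tilde S)=\exit(S)\cup(1)$;
\item $\partial\tilde S$ is obtained from $\partial S$ by adding a box to column
$c$.
\end{enumerate}
\end{lemma}

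\begin{proof}
Let the carrier always put down its newest ball. Then the arcs join the balls to
their landing cells. So the arced letters $+$ form $TS$, and the unarced letters
$-$ are the $\eps(S)$ balls carried off.

By the choice of $c$, the carrier is empty when it reaches $c$, and nonempty when
it reaches any empty cell to the left of $c$. An extra ball at $c$ therefore stays
at the bottom of the load and is carried off, while all arcs are unchanged. This
gives (1). It also gives $T\tilde S=TS$ and $\eps(\tilde S)=\eps(S)+1$, hence (2).

In the sweep of $S$ the carrier is empty on both sides of $c$. So $c+1\notin S$,
and if $c>1$ then $c-1\notin TS$, which forces $c-1\in S$ by minimality. Thus
passing to $\tilde S$ replaces the part $c-1$ of $\partial S$ by $c$, or adjoins a
part $1$ if $c=1$.
\end{proof}

\subsection{Complementary configurations}

\begin{proposition}\label{balanced}
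If $S\sqcup\bar S=\{1,\dots,W\}$, then $\lambda=\exit(S)$ and
$\bar\lambda=\exit(\bar S)$ form a balanced pair.
\end{proposition}

\begin{proof}
We use induction on $W$, the case $W=0$ being trivial. Consider the $k$th sweep
applied to $S$. Let $g_k$ be the number of balls in cell $1$ before this sweep, and
let $a_k$ be the load with which the carrier reaches cell $1$. By \eqref{local},
\begin{equation}\label{cellone}
g_{k+1}=\min\{a_k,1-g_k\},\qquad n_k(\lambda)=a_k+g_k-g_{k+1}.
\end{equation}
Define $\bar g_k,\bar a_k$ from $\bar S$ in the same way, so that $g_1+\bar g_1=1$.
For $m\ge0$ put
\[
P_m=\sum_{k=1}^m k(a_k-\bar a_{k+1}),\qquad
u_m=\sum_{k=1}^m(g_k-\bar g_{k+1}).
\]
Define $\bar P_m,\bar u_m$ by exchanging barred and unbarred letters. Every general
statement below also holds after this exchange.

The cells $2,3,\dots$ evolve independently of cell $1$. So the $a_k$ and $\bar a_k$
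are the multiplicities of the exit partitions of two complementary subsets of
$\{1,\dots,W-1\}$. By induction, $\min\{P_m,\bar P_m\}=0$ for all $m$. Telescoping
gives
\begin{align}
u_m+\bar u_m&=1-g_{m+1}-\bar g_{m+1},\label{usum}\\
P_m(\lambda,\bar\lambda)&=P_m+u_m-m(g_{m+1}-\bar g_{m+2}).\label{newP}
\end{align}
We also need one inequality. For $m\ge1$,
\begin{equation}\label{ineq}
g_{m+1}+\bar g_{m+1}\le1\quad\Longrightarrow\quad
\bar P_m\ge m(\bar g_{m+1}-g_{m+2}).
\end{equation}
Since $\bar P_m\ge0$, only the case $\bar g_{m+1}=1$, $g_{m+2}=0$ needs checking.
Then $g_{m+1}=0$, and \eqref{cellone} gives $\bar a_m\ge1$ and $a_{m+1}=0$. So
$\bar P_m=\bar P_{m-1}+m\bar a_m\ge m$.

\smallskip
\noindent\emph{Claim. For each $m\ge0$, after exchanging $S$ and $\bar S$ if
necessary, we have $P_m=u_m=0$ and $g_{m+1}=\bar g_{m+2}$.}

For $m=0$, arrange that $g_1=0$. Then $\bar g_1=1$, so $\bar g_2=0$ as required.
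Now let $m\ge1$, and suppose that $P_{m-1}=u_{m-1}=0$ and $g_m=\bar g_{m+1}$. Then
$u_m=0$ and $P_m=m(a_m-\bar a_{m+1})$.

\emph{Case 1: $P_m=0$.} Here $(g_m,a_m)=(\bar g_{m+1},\bar a_{m+1})$, so
$g_{m+1}=\bar g_{m+2}$ by \eqref{cellone}.

\emph{Case 2: $P_m>0$.} Here $\bar P_m=0$ and $a_m\ge1$, so
$g_{m+1}=1-g_m=1-\bar g_{m+1}$. Hence $\bar u_m=0$ by \eqref{usum}. By \eqref{ineq}
and \eqref{cellone},
\[
\bar g_{m+1}\le g_{m+2}\le1-g_{m+1}=\bar g_{m+1}.
\]
So the claim holds for $m$ with $S$ and $\bar S$ exchanged.

\smallskip
Finally, fix $m\ge1$ and arrange $S,\bar S$ as in the claim. Then
$P_m(\lambda,\bar\lambda)=0$ by \eqref{newP}. Also
$g_{m+1}=\bar g_{m+2}\le1-\bar g_{m+1}$. So $\bar u_m\ge0$ by \eqref{usum}, and
\eqref{ineq} applies. Therefore
\[
P_m(\bar\lambda,\lambda)=\bar P_m+\bar u_m-m(\bar g_{m+1}-g_{m+2})\ge0.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{proofsec}

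\subsection{The isomorphism between $\MV$ and $\UL$}
For $\sfD\in\UL$ and $j\in\Z_2$, let $\Top_j(\sfD)\in\Fin$ be the set of columns
whose top box has color $j$. Define $\Bot_j(\sfD)$ in the same way using bottom
boxes.

\begin{proof}[Proof of Theorem~\ref{thmB}]
\emph{Step 1: the bijections.}
The rows $r\le0$ of $\cX_i(\pi)$ form $\ord(\pi^i)$ upside down. The rows $r\ge1$
form the partition $\ord(\pi^{\hat i})\cup\pi^\delta\cup\pi^\delta$. Every
partition is uniquely of the form $\mu\cup\nu\cup\nu$ with $\mu\in\Parreg$.
Moreover, there are exactly two ways to cut a nonempty upper ledge diagram into a
strictly increasing upper part and a weakly decreasing lower part: just above the
peak, and just below it. Exactly one of the two cuts has color $i$ directly above
it or color $\hat i$ directly below it. So by Theorem~\ref{thmA},
$\cX_i\colon\Pi\to\UL$ is a bijection.

Column $c$ of $\sfD=\cX_i(\pi)$ runs from row $1-\ord(\pi^i)'_c$ to row
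$2(\pi^\delta)'_c+\ord(\pi^{\hat i})'_c$. Comparing parities gives
$\ord(\pi^i)=\partial\Top_i(\sfD)$ and
$\ord(\pi^{\hat i})=\partial\Bot_{\hat i}(\sfD)$. By \eqref{ordcalc},
\begin{equation}\label{readoff}
\pi^i=\exit(\Top_i(\sfD)),\qquad\pi^{\hat i}=\exit(\Bot_{\hat i}(\sfD)).
\end{equation}
In particular, the rightmost top box of color $i$ is the last box of row $0$. Also,
the columns of $\ord(\pi^{\hat i})$ end at the rightmost bottom box of color
$\hat i$, and going left they grow by one at each change of bottom color. So the
pieces cut out by $\cY_i$ are the pieces stacked by $\cX_i$, and
$\cY_i=\cX_i^{-1}$.

For each $j\in\Z_2$, the odd-numbered rows of $\ord(\pi^j)$ have color $j$. Here we
use that inserting a pair of equal rows does not change the color of any other row.
By Lemma~\ref{weightlem}, the rows of $\ord(\pi^j)$ have total content
\[
|\pi^j|\alpha_j+\bigl(|\pi^j|-p(\pi^j)\bigr)\alpha_{\hat j}
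=\sum_k n_k(\pi^j)\alpha_{j:k}.
\]
The inserted pairs contribute $|\pi^\delta|\delta$. So $\cX_i$ preserves content.

\smallskip
\emph{Step 2: the MV conditions.}
Let $\sfD$ have width $W$, and put $\pi=\cY_1(\sfD)$ and $\phi=\cY_0(\sfD)$. We
have
\[
\Top_1(\sfD)\sqcup\Top_0(\sfD)=\{1,\dots,W\}=\Bot_0(\sfD)\sqcup\Bot_1(\sfD).
\]
By \eqref{readoff} and Proposition~\ref{balanced}, the pairs $(\pi^1,\phi^0)$ and
$(\pi^0,\phi^1)$ are balanced, and each pair has $W$ parts in all. The parts of
$\pi^\delta$ and $\phi^\delta$ are row lengths of $\sfD$, so they are at most $W$.
The partitions below the two cuts differ by a single row of length $W$. Hence
$\pi^\delta$ and $\phi^\delta$ are equal or differ by a single part $W$. Thus
$\cY(\sfD)\in\MV$.

Now let $(\pi|\phi)\in\MV$ be arbitrary, and put $\sfD=\cX_1(\pi)$. Then
$\cY(\sfD)$ is an MV polytope with first side $\pi$, so it equals $(\pi|\phi)$ by
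Theorem~\ref{unique}. Hence $\sfD=\cX_0(\phi)$, and $\cX,\cY$ are inverse
bijections.

\smallskip
\emph{Step 3: the operators.}
Let $\sfD$ have width $W$, fix $i,j\in\Z_2$, and let $\pi=\cY_i(\sfD)$. On $\MV$,
adjoining a part $1$ to $\pi^j$ is the operator $f_j^*$ if $j=i$, and $f_j$ if
$j=\hat i$. All four lowering operators arise in this way. Let $S$ be
$\Top_j(\sfD)$ in the first case and $\Bot_j(\sfD)$ in the second, so that
$\pi^j=\exit(S)$. The signature of $S$ is the top (resp.\ bottom) $j$-signature of
$\sfD$, followed by $++\cdots$. By Lemma~\ref{oplem}, $n_1(\pi^j)$ equals
$\eps_j^*(\sfD)$ (resp.\ $\eps_j(\sfD)$).

Let $c$ be the position of the first unarced $+$. By Lemma~\ref{oplem}(2) and (3),
adjoining a part $1$ to $\pi^j$ adds a box to column $c$ of $\ord(\pi^j)$. So it
adds a box of color $j$ at the top (resp.\ bottom) of column $c$ of $\sfD$. If
$c\le W$, this is the rule of \S\ref{ulsec}. Otherwise $c=W+1$, and the new box
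lies in row $0$ (resp.\ row $1$), which must have had length $W$. Every row above
row $0$ is shorter than row $0$. So the row that grows is the uppermost of the
longest rows of color $j$, again as in \S\ref{ulsec}.

By Lemma~\ref{oplem}(1), the corresponding raising operator on $\UL$ deletes the
new box. Every root partition with $n_1(\pi^j)>0$ arises by adjoining a part $1$,
and if $n_1(\pi^j)=0$ then both raising operators give $0$. So the raising
operators also agree. Thus the rules of \S\ref{ulsec} are exactly those transported
from the bicrystal $\MV$.
\end{proof}

\subsection{The isomorphism between $\UL$ and $\MPK^{\bkap}$}
Fix $\kappa,i\in\Z_2$ and a nonempty $\sfD\in\UL$. Let $\sfL,\sfU,\sfE,\lambda$ be
as in \S\ref{splitsec}, with $\lambda$ of charge $\kappa$. Splitting identifies the
boxes of $\sfD$ with those of the pair $(\lambda,\sfE)$. Define the $i$-signature
of this pair to be the $i$-signature of $\lambda$ followed by the bottom
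$i$-signature of $\sfE$.

\begin{lemma}\label{splitlem}
With this notation:
\begin{enumerate}
\item the identification of boxes matches colors with residues;
\item the unarced letters $-$ in the bottom $i$-signature of $\sfD$ and in the
$i$-signature of $(\lambda,\sfE)$ belong to the same boxes, in the same order;
\item $\glue(\sfL,\sfE)=\sfD$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\ge0$ let $d_r$ be the length of row $r$ of $\sfD$, taken to be $0$ if the
row is absent. Let row $s$ be the peak. The function $d_r-r$ is nonnegative at
$r=0$, weakly increasing up to $r=s$, and strictly decreasing from then on. Put
$n=d_s-s$. For $0\le k\le n$, the rows with $d_r-r\ge k$ form an interval
$[x_k,y_k]$ containing $s$, and
\begin{equation}\label{steps}
0=x_0\le x_1\le\dots\le x_n,\qquad y_{k-1}-y_k\in\{0,1\}.
\end{equation}
Put $m=y_0$.

Row $r$ of $\sfU$ has length $\max\{d_r-r,0\}$. So $\sfU$ is indeed a lower ledge
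diagram. For $1\le k\le n$, its $k$th column occupies rows $x_k,\dots,y_k$ and
comes from the boxes $(r,r+k)$ of $\sfD$. Row $r$ of $\sfL$ has length
$\min\{d_r,r\}$, which equals $r$ for $r\le m$ and is at most $m$ afterwards. So
$\sfL$ has $m$ columns, and its peak is row $m$ if $m>0$. Its $c$th column runs
from row $c$ to the bottom of column $c$ of $\sfD$. Hence the $m$ columns of
$\lambda$ have strictly decreasing lengths.

(1) The box $(r,c)$ of $\sfL$ becomes the box $(r-c+1,c)$ of $\lambda$, whose
residue is $\kappa+r-1$. The boxes of $\sfE$ keep their colors.

(2) For $0\le k\le n$ let $z_k=(y_k,y_k+k)$, with the color of row $y_k$. (If $m=0$
then $z_0$ is not a box of $\sfD$; only its color matters.) The bottom boxes of
$\sfE$ are $z_1,\dots,z_n$. For $k\ge1$, there is a box beneath $z_k$ in $\sfD$ if
and only if $d_{y_k+1}\ge y_k+k$, that is, if and only if $y_{k-1}\ge y_k+1$. By
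\eqref{steps}, this happens exactly when $z_k$ and $z_{k-1}$ differ in color.
Conversely, a bottom box of $\sfD$ in a column beyond $m$ has the form $(r,r+k)$
with $k\ge1$ and $d_{r+1}<r+k$, so it is $z_k$. The column $y_k+k$ of $z_k$
increases weakly with $k$. We conclude that the bottom boxes of $\sfD$ beyond
column $m$, from left to right, are obtained from $z_0,\dots,z_n$ by deleting the
first term of each maximal run of one color.

Let $w$ be the word for $z_0,\dots,z_n$, with $-$ for color $i$ and $+$ for color
$\hat i$. We have shown that the bottom $i$-signature of $\sfD$ is $vw'$, where $v$
comes from the first $m$ columns and $w'$ is $w$ with the first letter of each run
deleted.

Each column of $\lambda$ ends in a removable box, with an addable box of the other
residue beneath it. So these columns contribute $v$ to the $i$-signature of
$\lambda$. The only other addable box is $(1,m+1)$. Its residue $\kappa+m$ is
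opposite to the color of $z_0$, so it contributes a $+$ exactly when $w$ begins
with $+$. Hence the $i$-signature of $(\lambda,\sfE)$ is $vw''$, where $w''$ is $w$
with its first letter deleted if that letter is $-$.

In forming $w'$, we may as well delete the last letter of each run of $+$ instead
of the first. Then $w'$ is obtained from $w''$ by deleting all of its adjacent
pairs $+-$, and its final letter if that is $+$. Now (2) follows from (S1).

(3) If $\sfL$ or $\sfE$ is empty, the other is $\sfD$. Otherwise, gluing first
places $\sfE$ with its top in row $0$ or $1$, in agreement with the colors of the
rows. The top of its $k$th column then lies in a row $t_k\equiv x_k\pmod 2$. Since
$t_1\le1$ and $t_{k+1}\le t_k+1$, induction and \eqref{steps} give $t_k\le x_k$. So
each column lies an even number of rows, possibly zero, above its place in $\sfU$.

As $y_k\le m$, the initial columns that reach row $m$ are already in place. For
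each later column, \eqref{steps} shows that $y_k$ is the lowest row of the right
color that is weakly above $y_{k-1}$, where $y_0=m$. So the lowering procedure
rebuilds $\sfU$, one column at a time. Merging the rows of $\sfL$ and $\sfU$ gives
$\sfD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Lemma~\ref{splitlem}(1) and (3), $\cW^{\bkap}$ preserves content and
$\cZ^{\bkap}\circ\cW^{\bkap}$ is the identity. We claim that
\begin{equation}\label{commute}
\eps_i(\cW^{\bkap}(\sfD))=\eps_i(\sfD),\qquad
e_i\,\cW^{\bkap}(\sfD)=\cW^{\bkap}(e_i\sfD),
\end{equation}
where $\cW^{\bkap}(0)=0$. We use induction on the number of splittings needed to
exhaust $\sfD$, the case $\sfD=\varnothing$ being clear.

Let $\sfD$ split as $(\lambda,\sfE)$, and let $b$ be the number of unarced letters
$+$ in the $i$-signature of $\lambda$. By Lemma~\ref{splitlem}(2) and (S2),
\[
\eps_i(\sfD)=\eps_i(\lambda)+\max\{0,\eps_i(\sfE)-b\}.
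\]
Suppose $e_i\sfD\ne0$. Deleting a box moves no other box, so it simply removes that
box from its column in $\lambda$ or in $\sfE$. Both are determined by their lists
of columns. By Lemma~\ref{splitlem}(2) and (S2) again, $e_i\sfD$ therefore splits
as
\[
(\lambda,e_i\sfE)\quad\text{if }\eps_i(\sfE)>b,\qquad
(e_i\lambda,\sfE)\quad\text{otherwise}.
\]
By (S2), the same rules compute $\eps_i$ and $e_i$ on the multipartition
$(\lambda,\cW^{\bkap'}(\sfE))$, with $\cW^{\bkap'}(\sfE)$ in place of $\sfE$. So
\eqref{commute} follows from the induction hypothesis for $\sfE$ and $\bkap'$.

Applying \eqref{commute} to $f_i\sfD$ gives
$e_i\,\cW^{\bkap}(f_i\sfD)=\cW^{\bkap}(\sfD)$, so $\cW^{\bkap}$ commutes with
$f_i$. If $\sfD\neq\varnothing$ and its first column ends in color $i$, then
$e_i\sfD\ne0$. Hence every upper ledge diagram has the form
$f_{i_n}\cdots f_{i_1}\varnothing$, and the image of $\cW^{\bkap}$ is exactly
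$\MPK^{\bkap}$. Thus $\cW^{\bkap}$ is a crystal isomorphism onto $\MPK^{\bkap}$,
with inverse $\cZ^{\bkap}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM}
S.~Allen, J.~Isaac, C.~Moscariello, R.~Muth, B.~D.~Uwase and L.~Walton,
\emph{Kleshchev multipartitions, affine Mirkovi\'c--Vilonen polytopes, and
representations of KLR algebras in type ${\tt A}_1^{(1)}$}, arXiv:2606.00421
(2026).

\bibitem{AJL}
S.~Ariki, N.~Jacon and C.~Lecouvey,
\emph{The modular branching rule for affine Hecke algebras of type A},
Adv. Math. \textbf{228} (2011), 481--526.

\bibitem{AM}
S.~Ariki and A.~Mathas,
\emph{The number of simple modules of the Hecke algebras of type $G(r,1,n)$},
Math. Z. \textbf{233} (2000), 601--623.

\bibitem{BDKT}
P.~Baumann, T.~Dunlap, J.~Kamnitzer and P.~Tingley,
\emph{Rank 2 affine MV polytopes},
Represent. Theory \textbf{17} (2013), 442--468.

\bibitem{Bu}
W.~H.~Burge,
\emph{A correspondence between partitions related to generalizations of the
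Rogers--Ramanujan identities}, Discrete Math. \textbf{34} (1981), 9--15.

\bibitem{CKST}
D.~A.~Croydon, T.~Kato, M.~Sasada and S.~Tsujimoto,
\emph{Dynamics of the box-ball system with random initial conditions via Pitman's
transformation}, arXiv:1806.02147.

\bibitem{HM}
J.~Hu and A.~Mathas,
\emph{Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras
of type A}, Adv. Math. \textbf{225} (2010), 598--642.

\bibitem{IKT}
R.~Inoue, A.~Kuniba and T.~Takagi,
\emph{Integrable structure of box-ball systems: crystal, Bethe ansatz,
ultradiscretization and tropical geometry}, J. Phys. A \textbf{45} (2012), 073001.

\bibitem{IKM}
J.~Irving, T.~Ko\v{s}ir and M.~Mastnak,
\emph{A proof of the Box Conjecture for commuting pairs of matrices},
arXiv:2403.18574.

\bibitem{JL}
N.~Jacon and C.~Lecouvey,
\emph{Kashiwara and Zelevinsky involutions in affine type A},
Pacific J. Math. \textbf{243} (2009), 287--311.

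\bibitem{KNTW}
S.~Kakei, J.~J.~C.~Nimmo, S.~Tsujimoto and R.~Willox,
\emph{Linearization of the box-ball system: an elementary approach},
arXiv:1709.10195.

\bibitem{LTV}
B.~Leclerc, J.-Y.~Thibon and E.~Vasserot,
\emph{Zelevinsky's involution at roots of unity},
J. Reine Angew. Math. \textbf{513} (1999), 33--51.

\bibitem{MM}
K.~Misra and T.~Miwa,
\emph{Crystal base for the basic representation of
$U_q(\widehat{\mathfrak{sl}}(n))$}, Comm. Math. Phys. \textbf{134} (1990), 79--88.

\bibitem{TM}
D.~Takahashi and J.~Matsukidaira,
\emph{Box and ball system with a carrier and ultradiscrete modified KdV equation},
J. Phys. A \textbf{30} (1997), L733--L739.

\bibitem{TS}
D.~Takahashi and J.~Satsuma,
\emph{A soliton cellular automaton},
J. Phys. Soc. Japan \textbf{59} (1990), 3514--3519.

\bibitem{TW}
P.~Tingley and B.~Webster,
\emph{Mirkovi\'c--Vilonen polytopes and Khovanov--Lauda--Rouquier algebras},
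Compos. Math. \textbf{152} (2016), 1648--1696.

\bibitem{Va}
M.~Vazirani,
\emph{Parameterizing Hecke algebra modules: Bernstein--Zelevinsky multisegments,
Kleshchev multipartitions, and crystal graphs},
Transform. Groups \textbf{7} (2002), 267--303.

\end{thebibliography}

\end{document}
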